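\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\pro}{\mathbb{P}}
\newcommand{\esp}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bl}{\mathsf{l}}
\newcommand{\br}{\mathsf{r}}
\newcommand{\bb}{\mathsf{b}}
\newcommand{\bt}{\mathsf{t}}
\newcommand{\bd}{\mathsf{d}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Random antiferromagnets with a spin gap]{Random antiferromagnets with a spin gap: a counterexample to the disordered Lieb--Schultz--Mattis conjecture}
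\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kimchi, Nahum and Senthil conjectured that the Lieb--Schultz--Mattis obstruction survives disorder: a two-dimensional magnet with half-odd-integer spin per cell and statistically translation invariant couplings should have gapless spin excitations, unless it breaks translation symmetry or is topologically ordered. We disprove this. We construct a spin $1/2$ Heisenberg antiferromagnet with finite range two-body couplings, an odd number of spins per cell and weak, independent, identically distributed disorder on seven bonds per cell. On large tori, with probability tending to one, its ground state is unique, is a product of singlets on clusters of bounded size, and has a spin gap independent of the volume. The disorder may be continuous. If it takes two values, the full spectral gap is also independent of the volume. The thermodynamic limit is a translation covariant function of the disorder, so no symmetry is broken. In a variant with finitely dependent couplings, all disorder averaged connected correlations vanish beyond a fixed distance. This contradicts both parts of the power-law rule recently proposed for average anomalies.
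\end{abstract}

\maketitle

\section{Introduction: the model and the results}

Let $\Lambda$ be either $\Z^2$ or a torus $(\Z/L_1\Z)\times(\Z/L_2\Z)$. Fix an \emph{odd} integer $\nu$ and place $\nu$ spins $1/2$, denoted by $S_{q,1},\dots,S_{q,\nu}$, in each cell $q\in\Lambda$. A \emph{periodic antiferromagnet} is a Hamiltonian
\[
 H^{\rm per}(\Lambda)=\sum_{\{i,j\}}J_{ij}\,S_i\cdot S_j
\]
whose couplings $J_{ij}\geq0$ have finite range and are invariant under the translations $\tau_x$, $x\in\Z^2$. Pick $N\leq\nu/2$ and $\delta>0$, and make $N$ bonds of each cell random:
\begin{equation}\label{eq:H}
 H_\xi(\Lambda)=H^{\rm per}(\Lambda)+\delta\sum_{q\in\Lambda}\sum_{\alpha=1}^N\xi_{q,\alpha}\,S_{q,2\alpha-1}\cdot S_{q,2\alpha}.
\end{equation}
On the disorder, we assume
\begin{description}
\item[(HD)] the variables $\xi_{q,\alpha}$ are independent and identically distributed in $[-1,1]$, and $\pro(\xi_{q,\alpha}>0)=\pro(\xi_{q,\alpha}<0)=1/2$.
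\end{description}
The uniform laws on $[-1,1]$ and on $\{-1,1\}$ are the basic examples.

We write $\Lambda\to\infty$ when $L_1,L_2\to\infty$ with $L_1L_2$ even and $2/3\leq L_2/L_1\leq3/2$. An event holds \emph{with high probability} if its probability tends to $1$ in this limit. We identify each torus with a box of $\Z^2$ centered at the origin, so that all the Hamiltonians are defined on one probability space.

\subsection{The disordered Lieb--Schultz--Mattis conjecture}

Without disorder, the parity of $\nu$ forbids a unique gapped ground state. For instance, if $L_1$ is even, $L_2$ is odd and the ground state of $H^{\rm per}(\Lambda)$ is unique, then the gap above it is $O(L_1^{-1}\log L_1)$. This is the higher dimensional form of the theorem of Lieb, Schultz and Mattis \cite{LSM,Osh,Has,NS}.

The operator $H_\xi(\Lambda)$ is still rotation invariant, but only its law is translation invariant. Kimchi, Nahum and Senthil \cite[Section IV]{KNS} proposed that an obstruction remains. They conjectured that such a two-dimensional magnet has gapless spin excitations whenever it has no topological order and does not break the statistical translation symmetry. In particular, there should be no spin-gapped valence bond glass, that is, no ground state made only of randomly pinned short range singlets.

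We call a state a \emph{valence bond state of range $r$} if the spins can be partitioned into clusters of diameter at most $r$ so that the state is a tensor product of vectors of total spin $0$, one on each cluster. Such a state $\varrho$ is rotation invariant and satisfies
\begin{equation}\label{eq:fact}
 \varrho(AB)=\varrho(A)\varrho(B)\quad\text{if the supports of $A$ and $B$ are more than $r$ apart.}
\end{equation}
It is obtained from a product state by a local circuit of bounded depth, so it has no topological order.

\subsection{The ground state on large tori}

Our main result is

\begin{theorem}\label{thm:torus}
There exist an odd $\nu$, a periodic antiferromagnet, $\delta>0$ and $r>0$ with the following properties. Take $N=7$ and any disorder satisfying {\rm(HD)}. Then all the couplings of $H_\xi(\Lambda)$ are non-negative and, with high probability,
\begin{enumerate}
\item $H_\xi(\Lambda)$ has a unique ground state $\Psi_\xi(\Lambda)$, which is a valence bond state of range $r$;
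\item every eigenvector with non-zero total spin has energy at least $\delta$ above the ground state energy;
\item the gap above the ground state is at least $\delta\min_{q,\alpha}|\xi_{q,\alpha}|$.
\end{enumerate}
\end{theorem}

For $\xi_{q,\alpha}=\pm1$, the gap is thus at least $\delta$. The tori on which the clean theorem applies are among those allowed here, so its direct analogue fails. The proof allows $\delta$ to be arbitrarily small compared with all the non-zero couplings.

\subsection{The thermodynamic limit and its correlations}

Theorem~\ref{thm:torus} alone would be compatible with a valence bond crystal among whose translates the disorder makes a choice. The next result rules this out.

\begin{theorem}\label{thm:limit}
For the model of Theorem~\ref{thm:torus}, there is a measurable family $(\varrho_\xi)$ of valence bond states of range $r$ on $\Z^2$, defined for almost every $\xi$, such that
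\begin{enumerate}
\item $\varrho_{\tau_x\xi}(\tau_xA)=\varrho_\xi(A)$ for every local observable $A$ and every $x\in\Z^2$;
\item $\varrho_\xi(A^*[H_\xi,A])\geq\delta\,\varrho_\xi(A^*A)$ for every local $A$ whose average over global spin rotations vanishes;
\item for every finite set of cells, the restrictions of $\Psi_\xi(\Lambda)$ and $\varrho_\xi$ to this set are equal with high probability.
\end{enumerate}
\end{theorem}

The shift on $\xi$ is mixing. Hence (a) and \eqref{eq:fact} give, for all local $A$ and $B$,
\begin{equation}\label{eq:mix}
 \esp\,\varrho_\xi(A\,\tau_xB)\longrightarrow\esp\,\varrho_\xi(A)\;\esp\,\varrho_\xi(B)\qquad\text{as }|x|\to\infty .
\end{equation}
No local observable has long range order, at any wave vector. Together, Theorems~\ref{thm:torus} and~\ref{thm:limit} disprove the conjecture.

Panahi, Sahu, Manjunath and Wang \cite{PSMW} have proposed a refinement, the \emph{power-law rule}. Under the same hypotheses, it predicts critical decay for two quantities: the Edwards--Anderson correlator of some operator carrying spin, and the averaged correlator of some operator charged under translations. In our model the first vanishes at large distance, by \eqref{eq:fact}. A small change in the disorder makes the second vanish too.

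\begin{theorem}\label{thm:masked}
There is a model of the form \eqref{eq:H}, with $\nu$ odd and non-negative couplings, in which $\xi_q\in\{0,1\}^N$ is a fixed function of independent, identically distributed variables attached to $q$ and its eight neighbors, and for which the following holds. The conclusions of Theorem~\ref{thm:torus} are true, with a gap at least $\delta$. Those of Theorem~\ref{thm:limit} are true, the limit state being a function of the underlying variables. Finally, the two sides of \eqref{eq:mix} are equal as soon as the supports of $A$ and $\tau_xB$ are more than a fixed distance apart.
\end{theorem}

Theorem~\ref{thm:limit} describes the limit of the periodic ground states. It does not exclude other ground states on $\Z^2$. If one works directly on $\Z^2$, a much simpler model gives a uniqueness statement.

\begin{theorem}\label{thm:plane}
There is a model of the form \eqref{eq:H}, with $\nu$ odd, $N=1$ and non-negative couplings, whose Hamiltonian is, up to a constant, a covariant sum of non-negative terms of bounded range, and for which the following holds. Under {\rm(HD)}, almost surely, exactly one state on $\Z^2$ gives zero expectation to all these terms. It is a valence bond state, and it satisfies {\rm(a)} and {\rm(b)} of Theorem~\ref{thm:limit}.
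\end{theorem}

\subsection{Discussion and open questions}

The evidence for the conjecture in \cite{KNS} is of two kinds: an argument for chains, and the nucleation of spin $1/2$ defects in disordered valence bond solids and random dimer models. Ma and Wang \cite{MW} interpreted the constraint as an anomaly of an average symmetry; see \cite{ZC} for a review. Yi and Wang \cite{YW} derived a version for chains, assuming that local changes of the disorder affect the ground state locally. Obstructions in quasicrystalline magnets, and the stability of featureless valence bond states there, are studied in \cite{Quasi}. For independent disorder in two dimensions, we know of no earlier proof or counterexample.

\subsubsection{Why does the obstruction disappear?}

Mixing random ensembles of valence bond states are easy to write down. The difficulty is to have one selected by a local Hamiltonian with independent couplings. The clusters cannot be a covariant finite range function of the disorder, since the same function would split the odd number of spins of a large odd torus into even clusters.

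However, a configuration can be \emph{checked} locally without being \emph{computable} locally. One coin per site defines a network of coalescing paths in which every site has finitely many sites upstream. The parity of their number is the only solution of a local equation, and it tells how to pair the spins. Changing one coin may change this solution far away, so the locality assumption of \cite{YW} fails. On a torus the network has cycles and the equation is no longer uniquely solvable. We repair this by further local constraints, which make the disorder choose one row and one column along which the torus is cut open.

Several ingredients have been used before. The network is Scheidegger's river model \cite{Sch}. One-ended forests are used to build invariant matchings and even subgraphs in \cite{HP,HPPS,ARS}. Forcing lines on a torus by frustration, and then treating them as a boundary for a tiling, is a device of Gottesman and Irani \cite{GI}. Pairs of spins with conserved total spin underlie the diamond chain \cite{TKS} and the diamond decorated lattices, whose ground states are labeled by dimer coverings \cite{MS,HOF}. Section~\ref{sec:spins} extends that mechanism from dimers to arbitrary sets of even size.

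Our models are designed for the purpose. In Theorem~\ref{thm:torus} the cell is very large, only some of the bonds are random, and the others are tuned so that many valence bond states have exactly the same energy when $\xi=0$. We claim no stability under perturbation, and the nucleation mechanism of \cite{KNS} may well operate in generic models. What the theorems show is that symmetry and independence do not suffice: a two-dimensional disordered Lieb--Schultz--Mattis theorem needs a further hypothesis. We do not know whether a counterexample exists with one spin per cell.

\subsubsection{Plan of the paper}

Section~\ref{sec:prelim} introduces local rules, the river networks and the statistical facts we need. Section~\ref{sec:spins} turns any local rule into a Heisenberg antiferromagnet and proves Theorem~\ref{thm:plane}. Section~\ref{sec:rule} constructs a rule with a single solution on the torus and proves Theorem~\ref{thm:torus}. Section~\ref{sec:limit} proves Theorems~\ref{thm:limit} and~\ref{thm:masked}. The probabilistic estimates are proved in Appendix~\ref{sec:app}.

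\section{Preliminaries}\label{sec:prelim}

We write $e_1,e_2$ for the unit vectors, $f=e_1+e_2$, and $[\,\cdot\,]$ for the truth value of a statement. All tori have sides at least $5$.

\subsection{Rules and tiles}

An \emph{input} is a map $b:\Lambda\to\{0,1\}^N$. The input defined by the disorder is
\begin{equation}\label{eq:input}
 b_{q,\alpha}=[\xi_{q,\alpha}<0].
\end{equation}
Under (HD), it consists of independent fair bits.

A \emph{rule} is a finite list of unknown \emph{fields} $\Lambda\to\{0,1\}$, together with a constraint imposed at every site $q$. The constraint is the same at all sites and involves only the input and the fields in $q+[-2,2]^2$. Two of the fields are called $F_1$ and $F_2$, and the constraint always includes
\begin{equation}\label{eq:parity}
 F_1(q)+F_2(q)+F_1(q-e_1)+F_2(q-e_2)=1\pmod 2 .
\end{equation}
Thus, if $F_i(q)$ is drawn on the edge from $q$ to $q+e_i$, every site has odd degree. A \emph{solution} for the input $b$ is a choice of the fields that satisfies the constraint everywhere.

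Let $\Gamma=(\Z/2\Z)\times(\Z/M\Z)$ be a set of \emph{colors}, and call the first coordinate of a color its \emph{parity}. An \emph{odd tile set} is a set $\cT\subset\Gamma^4\times\{0,1\}^N$ in each element of which the four parities add up to $1$. A \emph{tiling} with input $b$ is a coloring of the edges of $\Lambda$ such that, at each $q$, the colors of the east, north, west and south edges, followed by $b_q$, form an element of $\cT$.

\begin{lemma}\label{le:tiles}
For every rule, there is an odd tile set whose tilings with input $b$ are in bijection with the solutions for $b$. The bijection commutes with translations, and the color of an edge depends only on the input and the fields nearby.
\end{lemma}

\begin{proof}
Make one tile out of each $5\times5$ pattern of input and field values that satisfies the constraint at its center. Its last entry is the input at the center. Its east color encodes the last four columns of the pattern and its west color the first four. Its north and south colors encode the last and the first four rows. For $M$ large, we can choose an injective encoding in which the parity is the value of $F_1$ or $F_2$ on the edge in question. The tiles are odd by \eqref{eq:parity}. Adjacent tiles share a color exactly when their patterns agree on the overlap. So the patterns of a tiling are the restrictions of a unique solution.
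\end{proof}

\subsection{River networks}

Let $\theta(q)\in\{1,2\}$ be independent and uniform, and put $\varepsilon(q)=(-1)^{\theta(q)}$. We define three networks, numbered $0$, $1$ and $2$, by drawing one arrow out of each site:
\[
 q\to_0q+e_{\theta(q)},\qquad q\to_1q+(1,\varepsilon(q)),\qquad q\to_2q+(\varepsilon(q),1).
\]
The \emph{basin} of $q$ is the set of sites, including $q$, from which the arrows lead to $q$. The following fact is classical.

\begin{lemma}\label{le:basin}
On $\Z^2$, almost surely, all the basins of the three networks are finite.
\end{lemma}

\begin{proof}
On each parity class of $x+y$, networks $1$ and $2$ are copies of network $0$, so we treat the latter. Let $n_j$ be the number of sites of the basin of $0$ on the line $x+y=-j$. Each site can receive two arrows, each with probability $1/2$. Hence $(n_j)$ is a non-negative integer martingale, and it is eventually constant.

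Suppose $n_j>0$, and let $q$ be the leftmost site counted by $n_j$. Given all the other arrows, the two values of $\theta(q-e_1)$ give different values of $n_{j+1}$. So $n_{j+1}\neq n_j$ with conditional probability at least $1/2$, and the limit must be $0$.
\end{proof}

On a torus, networks $1$ and $2$ have many components. Let $\sigma(q)$ be a further family of independent fair bits.

\begin{proposition}\label{pro:odd}
With high probability, each of the networks $1$ and $2$ on the torus has a connected component on which the sum of $\sigma$ is odd.
\end{proposition}

\subsection{Motifs and good rectangles}

We use five more independent fair bits per site, $\bl,\br,\bb,\bt,\bd$, for left, right, bottom, top and diagonal. With $\theta$ and $\sigma$, this makes seven.

A \emph{motif} of size $k\geq0$ based at $p$ is a parallelogram of distinct sites $p+ie_1+jf$, $0\leq i,j\leq k$, on which
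\[
 \bl=[i=0],\quad\br=[i=k],\quad\bb=[j=0],\quad\bt=[j=k],\quad\bd=[i=j].
\]
From any site of a motif, one finds its base by moving along $-e_1$ until $\bl=1$ and then along $-f$ until $\bb=1$. The size is then read from $\br$. Hence \emph{distinct motifs are disjoint}.

A \emph{rectangle} of the torus, with corner $z$, width $w\leq L_1$ and height $h\leq L_2$, is the set $\{0,\dots,w-1\}\times\{0,\dots,h-1\}$ carrying the input $b(z+\cdot)$. Its opposite sides are never identified, even if $w=L_1$ or $h=L_2$. A \emph{grid} is a non-empty set of columns together with a non-empty set of rows. It cuts the torus into rectangles whose corners are the crossings.

\begin{definition}
A rectangle is \emph{good} if
\begin{description}
\item[(G1)] $wh$ is even, $w\leq2h-2$ and $h\leq2w-2$;
\item[(G2)] it contains a motif of size $K\geq1$ based at its corner, and no larger motif;
\item[(G3)] if $0=x_0<\dots<x_m$ are the abscissae of the bases of the motifs of size $K$ that it contains, and $x_{m+1}=w$, then $x_1-x_0>x_{i+1}-x_i$ for $1\leq i\leq m$.
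\end{description}
\end{definition}

In words, the corner carries a largest motif, and ties are broken by the distance to the next largest motif. This singles out one point of the torus.

\begin{proposition}\label{pro:grid}
There is a function $k(\cdot)$ tending to infinity such that the following holds with high probability. Exactly one grid has all its rectangles good. It consists of one column and one row, and its rectangle satisfies $K\geq k(L_1)$ and $m\leq L_1/\log L_1$.
\end{proposition}

Propositions~\ref{pro:odd} and~\ref{pro:grid} are proved in Appendix~\ref{sec:app}.

\section{From tilings to Heisenberg antiferromagnets}\label{sec:spins}

\subsection{A single block}

Fix $n\geq1$. Consider $2n$ spins $s_1,\dots,s_{2n}$, called \emph{nodal}, and $n$ further pairs of spins, called \emph{private}. Let $T_i$ be the total spin of the $i$-th private pair. The operator $T_i^2/2$ equals $0$ on the singlet and $1$ on the triplet, and it differs from the Heisenberg coupling of the pair by the constant $3/4$. Set
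\begin{equation}\label{eq:block}
 h=\sum_{i=1}^nT_i\cdot(s_{2i-1}+s_{2i})+\kappa\sum_{i=1}^{n-1}T_i\cdot T_{i+1}+\frac\lambda2\sum_{i=1}^nT_i^2 .
\end{equation}
For suitable couplings, this block acts as a switch: at zero energy, it either leaves all its nodal spins free or binds them all into one singlet.

\begin{lemma}\label{le:block}
There are $\kappa>0$ and $\lambda\geq2$ such that $h\geq0$ and $\ker h$ is the direct sum of
\begin{itemize}
\item the space in which all the private pairs are singlets, and
\item the line spanned by a unit vector $\Phi$ of total spin $0$ in which all the private pairs are triplets.
\end{itemize}
Moreover, $\langle\Phi,\,s_j\cdot T_{\lceil j/2\rceil}\Phi\rangle\neq0$ for every $j$.
\end{lemma}

\begin{proof}
The $T_i^2$ commute with $h$. Fix the set $I$ of triplet pairs. If $I=\emptyset$, then $h=0$. Otherwise, $h-\lambda|I|$ acts only on $\bigotimes_{i\in I}(\C^3\otimes\C^2\otimes\C^2)$. Let $E_I(\kappa)$ be its lowest eigenvalue there.

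The operator $T\cdot(s+s')$ on $\C^3\otimes\C^2\otimes\C^2$ has the simple lowest eigenvalue $-2$. Its eigenvector $\varphi$ has total spin $0$, and $\langle\varphi,s\cdot T\varphi\rangle=\langle\varphi,s'\cdot T\varphi\rangle=-1$. So, for small $\kappa$, the eigenvalue $E_I(\kappa)$ is simple and analytic, with eigenvector close to $\Phi_0=\varphi^{\otimes I}$.

If $i,i+1\in I$, the vector $T_i\cdot T_{i+1}\Phi_0$ has squared norm $\sum_{a,a'}\langle\varphi,T^aT^{a'}\varphi\rangle^2=4/3$. In it, the factors $i$ and $i+1$ have spin $1$ and the others have spin $0$. For different $i$, these vectors therefore lie in mutually orthogonal invariant subspaces of the unperturbed operator, all orthogonal to $\Phi_0$. Second order perturbation theory gives
\[
 E_I(\kappa)=-2|I|-c\,\kappa^2\,\#\{i:\ i,i+1\in I\}+O(\kappa^3),
\]
where $c>0$ does not depend on $I$.

Let $I_0=\{1,\dots,n\}$. For $\emptyset\neq I\neq I_0$, the number of adjacent pairs in $I$ divided by $|I|$ is at most $1-1/|I|$, which is less than the value $1-1/n$ obtained for $I_0$. Thus $E_I/|I|>E_{I_0}/n$ for small $\kappa>0$. Put $\lambda=-E_{I_0}/n\geq2$. Then $h>0$ in all the mixed sectors. In the sector $I_0$, we have $h\geq0$ with a one-dimensional kernel. This kernel is rotation invariant, so it has spin $0$. The last assertion follows by continuity in $\kappa$.
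\end{proof}

\subsection{Decomposition by the spins of the private pairs}

Let $\cN$ be a periodic set of nodal spins, with finitely many per cell. Let $\cX$ be a periodic family of non-empty subsets of $\cN$ of even cardinality, again with finitely many per cell. We call its elements \emph{blocks}. Give each $X\in\cX$ its own $|X|/2$ private pairs, and let $h_X$ and $\Phi_X$ be given by Lemma~\ref{le:block}. Let $a_X\in\{0,1\}$ be the operator $T^2/2$ of the first private pair of $X$. Given \emph{weights} $c_X\in[-1,1]$, define
\begin{equation}\label{eq:cover}
 H=\sum_{X\in\cX}\Big(h_X+\delta\,(c_X-|X|)\,a_X\Big).
\end{equation}
With $n_s=\sum_{X\ni s}a_X$, set
\[
 V_s=\sum_{X\ni s}\frac{h_X}{2|X|}+\delta(1-n_s),\qquad
 V_X=\frac{h_X}2+\delta\big(c_Xa_X-\min(c_X,0)\big).
\]
Then $V=\sum_sV_s+\sum_XV_X$ differs from $H$ by a constant, and $V_X\geq h_X/2\geq0$. All these operators preserve the joint eigenspaces of the $T^2$ of the private pairs, which we call \emph{sectors}.

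\begin{lemma}\label{le:Vs}
For $\delta$ small enough, independently of $\Lambda$ and of the weights, the couplings of $H$ are non-negative, the non-zero eigenvalues of each $h_X$ are at least $2\delta$, and $V_s\geq\delta|1-n_s|$ for all $s\in\cN$.
\end{lemma}

\begin{proof}
Let $X\neq X'$ share a spin $s$. We claim that $h_X+h_{X'}$ has no kernel on the space $a_X=a_{X'}=1$. A unit vector in this kernel would have both forms $\Phi_X\otimes\psi$ and $\Phi_{X'}\otimes\psi'$. Let $T$ be the private pair of $X$ coupled to $s$. By Lemma~\ref{le:block}, the first form gives $s\cdot T$ a non-zero expectation. In the second form, $s$ belongs to the singlet $\Phi_{X'}$ and $T$ does not, so the expectation is zero. This proves the claim.

There are finitely many types of blocks and of overlaps. So there is $g\in(0,1]$ that bounds from below both the operators just considered and the non-zero eigenvalues of every $h_X$. Let $\mu$ bound the size of the blocks and the number of blocks containing a given spin. Take $\delta\leq g/(4\mu^2)$.

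The only coupling of \eqref{eq:block} that is modified in \eqref{eq:cover} becomes $\lambda+\delta(c_X-|X|)\geq2-\delta(1+\mu)>0$. Also $g\geq2\delta$. Finally, fix a sector. If $n_s\leq1$, the bound on $V_s$ is clear. If $n_s\geq2$, then
\[
 V_s\geq\frac g{2\mu}-\delta(n_s-1)\geq\delta(n_s-1).\qedhere
\]
\end{proof}

We fix such a $\delta$. An \emph{exact cover} is a family $\cC\subset\cX$ that partitions $\cN$. It \emph{violates} $X$ if $c_X>0$ and $X\in\cC$, or if $c_X<0$ and $X\notin\cC$. It is \emph{admissible} if it violates no block. Let $\Psi_\cC$ be the tensor product of the vectors $\Phi_X$, $X\in\cC$, and of the singlets on the private pairs of all the other blocks. It is a valence bond state of bounded range.

\begin{proposition}\label{pro:cover}
Let $\Lambda$ be a torus. For every exact cover $\cC$,
\[
 V\Psi_\cC=\Big(\delta\sum_{X\text{ violated}}|c_X|\Big)\Psi_\cC .
\]
On the orthogonal complement of these vectors, $V\geq\delta$.
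\end{proposition}

\begin{proof}
Fix a sector. If $n_s\neq1$ for some $s$, then $V\geq V_s\geq\delta$. If some block $X$ has both singlet and triplet private pairs, then $V\geq h_X/2\geq\delta$. In the remaining sectors, the blocks with triplet pairs form an exact cover $\cC$, and
\[
 V=\sum_{X\in\cC}h_X+\delta\sum_{X\text{ violated}}|c_X| .
\]
The operators $h_X$, $X\in\cC$, act on distinct tensor factors, whose product is the whole sector. On its factor, $h_X$ has kernel $\C\Phi_X$ and gap at least $2\delta$.
\end{proof}

The counterpart in infinite volume is

\begin{proposition}\label{pro:infinite}
Let $\cC$ be an admissible cover on $\Z^2$, and let $\varrho$ be the state defined by $\Psi_\cC$.
\begin{enumerate}
\item If $A$ is local and its average over rotations vanishes, then $\varrho(A^*[H,A])\geq\delta\varrho(A^*A)$.
\item If $\cC$ is the only admissible cover, then $\varrho$ is the only state that vanishes on all the $V_s$ and $V_X$.
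\end{enumerate}
\end{proposition}

\begin{proof}
(a) Work in the infinite tensor product space containing $\Psi_\cC$. Every $V_s$ and $V_X$ annihilates $\Psi_\cC$. Hence $\varrho(A^*[H,A])=\langle A\Psi_\cC,VA\Psi_\cC\rangle$, where only finitely many terms of $V$ contribute. The vector $A\Psi_\cC$ has components in finitely many sectors, each differing from that of $\Psi_\cC$ in finitely many pairs. It is orthogonal to every rotation invariant vector, and in particular to every $\Psi_{\cC'}$. The proof of Proposition~\ref{pro:cover} applies in each of these sectors and gives the bound.

(b) Let $\varrho'$ vanish on all the terms. It induces a probability measure on the values of the commuting operators $a_X$. By Lemma~\ref{le:Vs} and the form of $V_X$, this measure is carried by admissible covers. So $\varrho'(a_X)=[X\in\cC]$. Since $\varrho'(h_X)=0$, Lemma~\ref{le:block} shows that $\varrho'$ restricts to $\Phi_X$ for $X\in\cC$, and to singlets on all the other private pairs. A state whose restrictions to the clusters of a partition are pure is their product.
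\end{proof}

\subsection{Tilings as exact covers}\label{sec:reduction}

Let $\cT$ be an odd tile set. Choose an even integer $n_0$ and distinct sets $P_\gamma\subset\{1,\dots,n_0\}$, $\gamma\in\Gamma$, such that $|P_\gamma|$ has the parity of $\gamma$. The nodal spins are
\begin{itemize}
\item one spin $o_q$ for each site $q$,
\item $n_0$ numbered spins for each edge,
\item a set $D_{q,\alpha}$ of two spins for each site $q$ and each $\alpha\leq N$.
\end{itemize}
Each $D_{q,\alpha}$ is a block. In addition, each site $q$ and each tile $t=(\gamma_{\rm E},\gamma_{\rm N},\gamma_{\rm W},\gamma_{\rm S},\beta)\in\cT$ give a block $X_{q,t}$, made of
\begin{itemize}
\item the spin $o_q$,
\item the sets $P_{\gamma_{\rm E}}$ and $P_{\gamma_{\rm N}}$ on the east and north edges of $q$,
\item the complements of $P_{\gamma_{\rm W}}$ and $P_{\gamma_{\rm S}}$ on the west and south edges of $q$,
\item the sets $D_{q,\alpha}$ for which $\beta_\alpha=0$.
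\end{itemize}
Since $t$ is odd and $n_0$ is even, $|X_{q,t}|$ is even. A cell has $1+2n_0+2N$ nodal spins and an even number of private ones, so \emph{the number $\nu$ of spins per cell is odd}.

An exact cover contains exactly one $X_{q,t}$ for each $q$, because it covers $o_q$. The spins of an edge are covered exactly once if and only if the two adjacent tiles give that edge the same color. The block $D_{q,\alpha}$ must be used if and only if $\beta_\alpha=1$ at $q$. So the exact covers are in bijection with the pairs formed by an input $b$ and a tiling with input $b$.

Now give $D_{q,\alpha}$ the weight $\xi_{q,\alpha}$, and all the other blocks the weight $0$. After numbering the spins suitably, \eqref{eq:cover} has the form \eqref{eq:H}, up to a constant. Almost surely no $\xi_{q,\alpha}$ vanishes, and we obtain

\begin{proposition}\label{pro:reduction}
The admissible covers are in bijection with the tilings whose input is \eqref{eq:input}. The bijection commutes with translations. Whether a block belongs to the cover depends only on the colors and the input nearby.
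\end{proposition}

\subsection{The proof of Theorem~\ref{thm:plane}}

Take $N=1$ and read the input as $\theta$. Consider the rule with only the two fields $F_1,F_2$, and with the constraints \eqref{eq:parity} and
\[
 F_i(q)=0\quad\text{if }\theta(q)\neq i .
\]
Then \eqref{eq:parity} says that the value on the arrow of network $0$ leaving $q$ is one plus the sum of the values on the arrows entering $q$. By Lemma~\ref{le:basin} and induction on the size of the basin, there is almost surely exactly one solution:
\begin{equation}\label{eq:flow}
 F_i(q)=[\theta(q)=i]\cdot\#\{\text{basin of }q\}\pmod2 .
\end{equation}
It is a covariant measurable function of the input. By Lemma~\ref{le:tiles} and Proposition~\ref{pro:reduction}, there is exactly one admissible cover. Proposition~\ref{pro:infinite} gives the theorem.\qed

\section{A rule with a single solution on the torus}\label{sec:rule}

We now take $N=7$, with input $(\theta,\sigma,\bl,\br,\bb,\bt,\bd)$. The rule has two parts. The first forces a grid to be drawn. The second checks that the rectangles of this grid are good.

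\subsection{Forcing a grid}

Introduce fields $C_1,C_2,U_1,U_2$ subject to
\begin{gather}
 C_1(q+e_2)=C_1(q),\qquad C_2(q+e_1)=C_2(q),\notag\\
 U_i(q)=\sigma(q)+\big(1-C_i(q)\big)\sum_{q'\to_iq}U_i(q')\pmod 2,\qquad i=1,2.\label{eq:U}
\end{gather}
Thus $C_1$ marks a set of columns and $C_2$ a set of rows.

\begin{lemma}\label{le:lines}
On the event of Proposition~\ref{pro:odd}, equation \eqref{eq:U} has no solution $U_i$ if $C_i\equiv0$, and exactly one otherwise.
\end{lemma}

\begin{proof}
Suppose $C_i\equiv0$, and sum \eqref{eq:U} over a component of network $i$. Each site has one outgoing arrow, so each value of $U_i$ appears once on each side. Hence $\sigma$ has an even sum on every component, which is excluded. If some column is marked, then $U_1=\sigma$ on it, and \eqref{eq:U} determines $U_1$ on the following columns one after the other. The same argument applies to $U_2$ and rows.
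\end{proof}

\subsection{Checking a rectangle}\label{sec:check}

The remaining constraints are written inside one rectangle of the grid, in its coordinates $q=(x,y)$, with the following convention: \emph{a field evaluated outside the rectangle is read as $0$}. The values of $C_1$ and $C_2$ in $q+[-2,2]^2$ tell which points of $q+[-2,2]^2$ lie in the rectangle of $q$. They also determine $[q=0]$, $[y=0]$, $[y=1]$, $[x=w-1]$ and $[y=h-1]$. So the formulas below do define a rule.

\begin{proposition}\label{pro:check}
In a given rectangle, the constraints of this section have exactly one solution if the rectangle is good, and none otherwise.
\end{proposition}

We state the constraints and prove the proposition together, in five steps. Unless we say otherwise, a new field is expressed through earlier fields and through its own values on one side of $q$. It is then uniquely determined by a sweep of the rectangle.

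\subsubsection{The parity and the shape}

Besides \eqref{eq:parity}, require
\begin{align*}
 F_1(q)&=0\quad\text{if }x=w-1,\text{ or if }\theta(q)=2\text{ and }y<h-1,\\
 F_2(q)&=0\quad\text{if }y=h-1,\text{ or if }\theta(q)=1\text{ and }x<w-1.
\end{align*}
The fields $F_i$ vanish on the edges that leave a rectangle, so \eqref{eq:parity} does not couple different rectangles. The remaining edges form a spanning tree directed towards $(w-1,h-1)$. As in \eqref{eq:flow}, the constraint \eqref{eq:parity} at the other sites determines $F_1$ and $F_2$. At the root, it holds if and only if $wh$ is even.

Next, set
\[
 A_1(q)=[q=0]\vee A_1(q-(2,1)),\qquad A_2(q)=[q=0]\vee A_2(q-(1,2)).
\]
Require $A_1=0$ on the row $y=h-1$ and $A_2=0$ on the column $x=w-1$. This means $w\leq2h-2$ and $h\leq2w-2$. We have enforced (G1).

\subsubsection{Recognizing the motifs}

Call $q$ \emph{regular} if the following conditions hold, the sites that they refer to being required to lie in the rectangle:
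\begin{itemize}
\item if $\br(q)=0$, then $\bl(q+e_1)=0$, and $\bb,\bt$ take the same values at $q+e_1$ as at $q$;
\item if $\bt(q)=0$, then $\bb(q+f)=0$, and $\bl,\br$ take the same values at $q+f$ as at $q$;
\item if $\bd(q)=1$, then $\br(q)=\bt(q)$, and if both vanish, then $\bd(q+e_1+f)=1$.
\end{itemize}
Set
\begin{align*}
 G(q)&=[q\text{ regular}]\wedge\big(\br(q)\vee G(q+e_1)\big)\wedge\big(\bt(q)\vee G(q+f)\big),\\
 O(q)&=G(q)\wedge\bl(q)\wedge\bb(q)\wedge\bd(q).
\end{align*}
Let $k$ and $k'$ be the least non-negative integers with $\br(q+ke_1)=1$ and $\bt(q+k'f)=1$. If they exist, put $\Pi(q)=\{q+ie_1+jf:\ 0\leq i\leq k,\ 0\leq j\leq k'\}$.

\begin{lemma}\label{le:motif}
One has $G(q)=1$ if and only if $\Pi(q)$ exists, lies in the rectangle and consists of regular sites. One has $O(q)=1$ if and only if the rectangle contains a motif based at $q$.
\end{lemma}

\begin{proof}
Suppose $G(q)=1$. The value $1$ propagates along $e_1$ until $\br=1$, and along $f$ until $\bt=1$, without leaving the rectangle. So $k$ and $k'$ exist. We claim that on $\Pi(q)$
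\begin{equation}\label{eq:rt}
 G=1,\qquad\br=[i=k],\qquad\bt=[j=k'].
\end{equation}
This holds on the row $j=0$, since $\bt$ is constant there by regularity. If it holds on a row $j<k'$, then on the next row $G=1$ and $\br$ is unchanged. So $\bt$ is constant on that row too, and equal to $\bt(q+(j+1)f)$. This proves \eqref{eq:rt}. Conversely, if $\Pi(q)$ consists of regular sites, the same induction gives the values of $\br$ and $\bt$. Then $G=1$ on $\Pi(q)$, by downward induction on $i+j$.

The sites of a motif are regular, so $O=1$ at its base. Now suppose $O(q)=1$. By regularity, $\bl=[i=0]$ and $\bb=[j=0]$ on $\Pi(q)$. A value $\bd=1$ at $(i,j)$ propagates to $(i+1,j+1)$, and so on, until $i=k$ or $j=k'$. At that point $\br=\bt$, so both equalities hold. Hence $\bd=1$ at $(i,j)$ implies $k-i=k'-j$. Applied at $(0,0)$, this gives $k=k'$. It follows that $\bd=[i=j]$.
\end{proof}

We require $O(0)=1$ and $\br(0)=0$. So the rectangle contains a motif of some size $K\geq1$ based at its corner.

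\subsubsection{The ruler}

Set
\[
 I(q)=[q=0]\vee\big(I(q-f)\wedge\neg\bt(q-f)\big),\qquad
 Y(q)=\big(I(q)\wedge\bt(q)\big)\vee Y(q-e_1).
\]
Then $I$ marks the left side $\{(j,j):0\leq j\leq K\}$ of the corner motif, and $Y$ marks the ray $\{(x,K):x\geq K\}$. Next, set
\begin{align*}
 Z(q)&=\big(R(q-f)\wedge[y=1]\big)\vee\big(Z(q-f)\wedge\neg Y(q-f)\big),\\
 W(q)&=\big(Z(q)\wedge Y(q)\big)\vee W(q+e_2),\\
 R(q)&=[q=0]\vee\big(W(q)\wedge[y=0]\big)\vee R(q-e_2).
\end{align*}
These three fields are determined column by column: first $Z$, then $W$ downwards, then $R$ upwards. From the foot of each column marked by $R$, the diagonal $Z$ climbs until it meets $Y$, which happens $K$ columns later. There $W$ descends and starts a new marked column. Hence
\[
 R(x,y)=[x\equiv0\bmod K].
\]

\subsubsection{Comparing the sizes}

Set
\[
 B_\geq(q)=R(q)\vee\big(\neg\br(q)\wedge B_\geq(q+e_1)\big),\qquad
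 B_>(q)=\neg\br(q)\wedge\big(R(q)\vee B_>(q+e_1)\big),
\]
and, for $\bullet\in\{\geq,>\}$,
\[
 B'_\bullet(q)=\big(R(q)\wedge\neg\br(q)\wedge B_\bullet(q+e_1)\big)\vee\big(\neg\bt(q)\wedge B'_\bullet(q+f)\big).
\]
Let $p$ be the base of a motif of size $k$ in the rectangle. Then $B'_\geq(p)=1$ if and only if some row of the motif starts on a column marked by $R$ and meets a second one. Likewise, $B'_>(p)=1$ if and only if such a row meets the second column before its last site.

The rows of the motif start in $k+1$ consecutive columns; this is the reason for the slanted shape. So, if $k\geq K$, one of them starts on a marked column. It follows that
\[
 B'_\geq(p)=[k\geq K],\qquad B'_>(p)=[k>K].
\]
We require $O\wedge B'_>=0$ everywhere. We have enforced (G2).

\subsubsection{Breaking the ties}

Set
\[
 W'(q)=\big(O(q)\wedge B'_\geq(q)\big)\vee W'(q+e_2),\qquad
 R'(q)=\big(W'(q)\wedge[y=0]\big)\vee R'(q-e_2).
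\]
Then $R'$ marks the columns $x_0,\dots,x_m$ of (G3). Finally, set
\begin{align*}
 Z'(q)&=\big(R'(q)\wedge[y=0]\big)\vee\big(\neg R'(q)\wedge Z'(q-f)\big),\\
 Z_0(q)&=[q=0]\vee\big(\neg R'(q)\wedge Z_0(q-f)\big),\\
 Y'(q)&=\big(R'(q)\wedge Z_0(q-e_1)\big)\vee Y'(q-e_1).
\end{align*}
Write $g_i=x_{i+1}-x_i$. The field $Z'$ marks the segments $\{(x_i+j,j):0\leq j<g_i\}$, and $Z_0$ marks the first of them. The field $Y'$ marks the ray $\{(x,g_0-1):x\geq x_1\}$, which is empty if $m=0$. For $i\geq1$, this ray meets the $i$-th segment if and only if $g_i\geq g_0$. We require $Y'\wedge Z'=0$ everywhere, which is (G3). This proves Proposition~\ref{pro:check}.\qed

\subsection{The proof of Theorem~\ref{thm:torus}}

Let $\cE_\Lambda$ be the intersection of the events of Propositions~\ref{pro:odd} and~\ref{pro:grid}. It is translation invariant and has high probability. Assume that it occurs.

By Lemma~\ref{le:lines}, in any solution the fields $C_1,C_2$ form a grid, and each grid determines $U_1$ and $U_2$. By Proposition~\ref{pro:check}, a grid extends to a solution if and only if all its rectangles are good, and the extension is then unique. By Proposition~\ref{pro:grid}, the rule has exactly one solution.

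Let $H_\xi$ be the Hamiltonian attached to this rule by Lemma~\ref{le:tiles} and section~\ref{sec:reduction}. By Proposition~\ref{pro:reduction}, there is exactly one admissible cover $\cC$. By Proposition~\ref{pro:cover}, $\Psi_\cC$ spans the kernel of $V$, which gives (a). All the vectors $\Psi_{\cC'}$ have spin $0$, so $V\geq\delta$ on vectors of non-zero spin. This is (b). Any exact cover other than $\cC$ violates some block $D_{q,\alpha}$, which gives (c).\qed

\section{The thermodynamic limit}\label{sec:limit}

\subsection{The proof of Theorem~\ref{thm:limit}}

We show that the cut and the checks of section~\ref{sec:rule} are invisible from a typical site. Call the fields
\[
 C_1,\ C_2,\ A_1,\ A_2,\ I,\ Y,\ Z,\ Z',\ Z_0,\ Y',\ W,\ R,\ W',\ R'
\]
\emph{sparse}. On $\cE_\Lambda$, let $\Sigma$ be the set of sites where one of them equals $1$. Each of the first ten marks at most $\max(L_1,L_2)$ sites. The fields $W$ and $R$ live on at most $1+L_1/k(L_1)$ columns. The fields $W'$ and $R'$ live on at most $1+L_1/\log L_1$ columns. So $|\Sigma|=o(L_1L_2)$, uniformly on $\cE_\Lambda$. The solution is unique, hence covariant. Therefore, for each fixed $\rho$,
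\begin{equation}\label{eq:sparse}
 \pro\big(\cE_\Lambda\text{ holds and }\Sigma\cap[-\rho,\rho]^2=\emptyset\big)\longrightarrow1 .
\end{equation}

Define fields on $\Z^2$ as follows. The sparse fields and the fields $B_\bullet,B'_\bullet$ vanish. The fields $F_i$ are given by \eqref{eq:flow}. The value $U_i(q)$ is the sum modulo $2$ of $\sigma$ over the basin of $q$ in network $i$. The value $G(q)$ is $1$ if and only if $\Pi(q)$ consists of regular sites, and $O=G\wedge\bl\wedge\bb\wedge\bd$. Almost surely, all basins and all $\Pi(q)$ are finite. So these fields are well defined, measurable and covariant.

Fix $q$. Let $\rho$ be so large that $[-\rho,\rho]^2$ contains all the sites within distance $3$ of $\Pi(q)$ and of the three basins of $q$. On the event in \eqref{eq:sparse}, for $\Lambda$ large, the periodic solution agrees at $q$ with the fields just defined. For $F_i$ and $U_i$, this holds because the basins do not meet the border of the rectangle. For $G$ and $O$, it follows from Lemma~\ref{le:motif}. For $B_\bullet$ and $B'_\bullet$, it holds because $R=0$ on the two sides of $\Pi(q)$ that contain $q$.

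Letting $\Lambda\to\infty$ and then $\rho\to\infty$, we see that the two configurations agree on any given finite set with high probability. In particular, the fields on $\Z^2$ almost surely solve the rule, and they define an admissible cover $\cC$. Let $\varrho_\xi$ be the state given by $\Psi_\cC$. Then (a) holds by construction, and (b) is Proposition~\ref{pro:infinite}(a). The restriction of $\Psi_\cC$ to a finite set of cells depends only on the input and the fields nearby, which gives (c).\qed

\subsection{The proof of Theorem~\ref{thm:masked}}

We hide the tiling under a random mask. Let $\cT$ be the tile set of the rule of section~\ref{sec:rule}, and let $b$ be an input of fair bits. Independently, choose a uniform $u_e\in\Z/M\Z$ for each edge $e$, and a fair bit $\zeta_P$ for each plaquette $P$. Let $(\partial\zeta)_e$ be the sum of $\zeta$ over the two plaquettes bordering $e$, and put
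\[
 \eta_e=\big((\partial\zeta)_e,\,u_e\big)\in\Gamma .
\]
Each plaquette at a site borders two of the edges at that site. So the parities of $\eta$ around any site add up to $0$.

Apply the construction of section~\ref{sec:reduction}, with no input bits, to the set of \emph{all} quadruples $t\in\Gamma^4$ of odd total parity. Give $X_{q,t}$ the weight $0$ if $(t-\eta,b_q)\in\cT$, where $\eta$ is restricted to the four edges at $q$. Give it the weight $1$ otherwise. This is a model of the announced form, with one random bond per block.

Its admissible covers correspond to the colorings $\gamma+\eta$, where $\gamma$ is a tiling by $\cT$ with input $b$. On $\cE_\Lambda$ there is exactly one. All non-zero weights equal $1$, so Proposition~\ref{pro:cover} gives the conclusions of Theorem~\ref{thm:torus} with a gap at least $\delta$. The conclusions of Theorem~\ref{thm:limit} follow from the local convergence of $\gamma$ proved above and from Proposition~\ref{pro:infinite}(a).

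It remains to find the law of $\gamma+\eta$ on $\Z^2$. Condition on $b$. Let $F$ be the parity of $\gamma$, and let $F^0$ be the indicator of a fixed perfect matching of $\Z^2$. Every site has even degree in $F+F^0$. Hence $F+F^0=\partial\zeta'$ for some function $\zeta'$ on the plaquettes. Since $\zeta+\zeta'$ has the law of $\zeta$, and $u$ is uniform, the coloring $\gamma+\eta$ has the law of $(F^0+\partial\zeta,\,u)$.

In this law, the colors on two sets of edges that border no common plaquette are independent. The expectation $\varrho(A)$ in the limit state depends only on the colors within a fixed distance of the support of $A$. So $\varrho(A)$ and $\varrho(\tau_xB)$ are independent random variables when the supports are far enough apart. With \eqref{eq:fact}, this gives equality in \eqref{eq:mix}.\qed

\appendix

\section{The statistics of the input}\label{sec:app}

\subsection{The proof of Proposition~\ref{pro:odd}}

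By symmetry, it suffices to treat network $1$. Put $a=\lceil\sqrt{L_1}\rceil$ and consider the strip $|y|<3a$. Follow for $L_1$ steps the paths starting from $(0,a)$ and $(0,a+1)$. Ask that each stay in $0<y<3a$ and end in $0<y\leq a$. Ask the mirror image of this for the paths starting from $(0,-a)$ and $(0,-a-1)$.

These four events depend on disjoint sets of arrows in $\{0\leq x<L_1\}$, distinguished by the sign of $y$ and the parity of $x+y$. Each is an event for a simple random walk. By Donsker's theorem, they occur together with probability at least some $c>0$, for all large $\Lambda$.

Two paths that start in the same column at heights of the same parity cannot cross without merging. So, when the four events occur, every path starting from $(0,y)$ with $|y|\leq a$ stays in the strip and returns to the column $0$ with $|y|\leq a$. It therefore stays in the strip forever, and the strip contains a cycle.

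The torus contains $\lfloor L_2/(6a)\rfloor$ disjoint translates of the strip, and these are independent. Each component of the network contains exactly one cycle. So the number of components tends to infinity in probability. Given the arrows, the sums of $\sigma$ over the components are independent fair bits.\qed

\subsection{The proof of Proposition~\ref{pro:grid}}

A motif of size $k$ is based at a given site with probability $\pi_k=32^{-(k+1)^2}$. For large $w$, let $k(w)$ be the largest $k$ such that $\pi_k\geq w^{-19/10}$. Then $k(w)\to\infty$ and $k(w)=O(\sqrt{\log w})$. Since $\pi_k=32^{2k+3}\pi_{k+1}$, we have, for large $w$,
\begin{equation}\label{eq:pik}
 \pi_{k(w)}\geq w^{-19/10},\qquad\sum_{k\geq k(w)}\pi_k\leq w^{-9/5}.
\end{equation}
Write $L=L_1$.

\subsubsection{Grids with one crossing}

Call a motif of the torus \emph{large} if its size is at least $k(L)$. We only count motifs that fit in a rectangle. With high probability,
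\begin{enumerate}
\item no motif has size greater than $\log L$;
\item there are at least three large motifs;
\item the bases of two distinct large motifs differ by more than $2\log L$ in each coordinate, in the cyclic distance;
\item the differences modulo $L$ of the abscissae of the bases, taken over ordered pairs of distinct large motifs, are all distinct.
\end{enumerate}
Point (a) is a union bound. For (b), there is room for $L^{2-o(1)}$ disjoint motifs of size $k(L)$, so their number dominates a binomial variable of mean $L^{1/10-o(1)}$.

Distinct motifs are disjoint. So, by \eqref{eq:pik}, $j$ given distinct sites are all bases of large motifs with probability at most $L^{-9j/5}$. Hence (c) fails with probability $O(L^{3-18/5}\log L)$. A failure of (d) involves $j\in\{2,3,4\}$ distinct bases whose abscissae satisfy one of finitely many non-trivial linear relations modulo $L$, with coefficients of modulus at most $2$. There are $O(L^{2j-1})$ such $j$-tuples. So (d) fails with probability $O(L^{-1/5})$.

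Assume (a)--(d), and let $Q_z$ be the $L_1\times L_2$ rectangle with corner $z$. It satisfies (G1) for large $\Lambda$. By (a) and (c), at most one large motif is cut by its vertical border, and at most one by its horizontal border. By (b), $Q_z$ contains a large motif. So, if $Q_z$ is good, then $z$ is the base of a large motif.

For such a $z$, points (a) and (c) show that $Q_z$ contains all the large motifs. Therefore (G2) holds if and only if the motif at $z$ has the maximal size on the torus. By (c), the motifs of maximal size are based in distinct columns, at most $L/\log L$ in number. Condition (G3) says that, among the cyclic gaps between these columns, the one that follows $z$ is strictly the longest. By (d), these gaps have distinct lengths. So exactly one $Q_z$ is good, and it satisfies the stated bounds on $K$ and $m$.

\subsubsection{Grids with several crossings}

A good rectangle has $\bl=1$ at its corner, so any rectangle is good with probability at most $1/2$. Moreover, a good rectangle of width $w$ has height at least $w/2$. Either its corner motif has size at least $k(w)$, or it contains no motif of size $k(w)$. By \eqref{eq:pik}, for large $w$, its probability of being good is at most
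\[
 w^{-9/5}+\big(1-w^{-19/10}\big)^{w^{2-o(1)}}\leq w^{-7/4}.
\]
The rectangles of a given grid are good independently of each other.

Consider the grids with $n$ columns and $n'$ rows, where $nn'\geq2$. There are at most $(2L)^{n+n'}$ of them. We may assume that all their rectangles satisfy (G1). Then any width and any height are within a factor $2$ of each other. It follows that all the widths are at least $L/(4n)$, and that $n/3\leq n'\leq3n$.

Suppose first that $n\leq L^{1/10}$. Since $n+n'\leq\frac32nn'$, the probability that one of these grids has only good rectangles is at most
\[
 \Big((2L)^{3/2}\big(L^{9/10}/4\big)^{-7/4}\Big)^{nn'}=\big(32\,L^{-3/40}\big)^{nn'} .
\]
If $n>L^{1/10}$, this probability is at most $(2L)^{4n}2^{-n^2/3}$. In both cases, the sum over $n$ and $n'\leq3n$ tends to $0$ as $\Lambda\to\infty$.\qed

\end{document}
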